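\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage[margin=3cm, a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of positivity for integrals of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We give a short proof of the theorem of Cho, Chung and Yun on the positivity of
\begin{equation*}
\int_0^x \left(x^\mu-t^\mu\right)^\lambda t^\alpha J_\beta(t)\,dt\qquad(x>0)
\end{equation*}
for $0<\mu\le 1\le\lambda$. One factorization of Taylor coefficients shows that the underlying ${}_2F_3$ hypergeometric function is an average of dilates of a single squared Bessel function. The argument treats the whole parameter region at once and identifies the only case in which the integral has a zero.

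\section{Introduction}

This note concerns the sign of the integral
\begin{equation}\label{I}
I(x)=\int_0^x \left(x^\mu-t^\mu\right)^\lambda t^\alpha J_\beta(t)\,dt\qquad(x>0),
\end{equation}
where $J_\beta$ is the Bessel function of the first kind. Throughout, $\mu>0$, $\lambda\ge0$, $\beta>-1$ and $\alpha+\beta+1>0$.

Kuttner \cite{K} studied the cosine case $(\beta,\alpha)=(-1/2,1/2)$. For $0<\mu\le1\le\lambda$, Misiewicz and Richards \cite{MR} proved positivity when $\alpha\le\min(\beta,3/2)$. Both results are included in the following one, which is the theorem we shall reprove.

\begin{itemize}
\item[] {\bf Theorem A.} (Cho, Chung and Yun \cite[Theorem 4.1]{CCY}) {\it Put
$$\mathcal P=\left\{(\beta,\alpha):\ \beta>-1,\ \ -\beta-1<\alpha\le\min\left[\beta+1,\ \frac12\left(\beta+\frac32\right),\ \frac32\right]\right\}.$$
If $0<\mu\le1\le\lambda$ and $(\beta,\alpha)\in\mathcal P$, then $I(x)>0$ for all $x>0$, except when $\mu=\lambda=1$ and $(\beta,\alpha)=(-1/2,1/2)$.}
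\end{itemize}

The exception is missing from the statement in \cite{CCY}. It is necessary, because in that case $I(x)=\sqrt{2/\pi}\,(1-\cos x)$.

The proof in \cite{CCY} uses Gasper's method \cite{Ga}, which expands a ${}_2F_3$ function in an infinite series of squared Bessel functions. The coefficients are terminating ${}_5F_4$ series, whose signs are found through transformations due to Gasper and Whipple. This covers a strip of $\mathcal P$. Two boundary lines are then handled separately, with the help of the ${}_1F_2$ criterion of Cho and Yun \cite{CY}, and the rest of $\mathcal P$ is reached by fractional integration. Cho and Chung \cite{CC} later treated general ${}_2F_3$ functions, again through the signs of terminating ${}_4F_3$ and ${}_5F_4$ series.

Our purpose is to prove Theorem A from the beta integral, Gauss's sum and the power series of $J_\nu^2$ alone. No transformation of terminating series and no information on the zeros of Bessel functions is needed, and $\mathcal P$ is not subdivided. The proof consists of Lemma \ref{pair}, Theorem \ref{F23} and Section \ref{main}.

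The closest earlier argument is that of Kadankova, Simon and Wang \cite{KSW}. They reproved the ${}_1F_2$ criterion by multiplying the Mellin transform of a squared Bessel function by the moments of a distribution studied by Dufresne \cite{D1,D2}. We use the same two ingredients, at the level of Taylor coefficients. What we add is the factorization \eqref{key}, which carries the idea over to the ${}_2F_3$ function at hand. As in Gasper's method, it leaves the order of the Bessel function free, and $\mathcal P$ turns out to be exactly the set of parameters for which its conditions on that order can be met.

The same tools give the other positivity theorems for \eqref{I} in \cite{CCY}. We include these, together with the application to Buhmann's radial basis functions.

\section{Positivity under a change of parameters}

We write $(u)_k=\Gamma(u+k)/\Gamma(u)$ for the rising factorial, with $(0)_0=1$ and $(0)_k=0$ for $k\ge1$. Two classical formulas will be used. The first is Gauss's sum \cite[\S1.3]{Ba},
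\begin{equation}\label{gauss}
\sum_{n=0}^\infty\frac{(A)_n(B)_n}{n!\,\Gamma(C+n)}=\frac{\Gamma(C-A-B)}{\Gamma(C-A)\,\Gamma(C-B)}\qquad(A,B\ge0,\ \ C>A+B).
\end{equation}
The second is the series for the square of a Bessel function \cite[\S5.4]{Wa}: for $r>0$ and $x>0$,
\begin{equation}\label{square}
S_r(x):=\sum_{k=0}^\infty\frac{(r)_k}{(r+\frac12)_k(2r)_k}\,\frac{(-x^2/4)^k}{k!}
=\left[\Gamma\left(r+\tfrac12\right)\left(\frac x4\right)^{\frac12-r}J_{r-\frac12}\left(\frac x2\right)\right]^2\ge0.
\end{equation}
Its derivation is recalled in the appendix.

The measure in the proof of the next lemma is Dufresne's (see \cite[Theorem 1]{D1}, \cite[Theorem 6.2]{D2}), and measures of this kind were used to represent hypergeometric functions by Karp and Prilepkina \cite{KP}. We construct it directly.

\begin{lemma}\label{pair}
Let $u,v,u',v'$ be positive numbers such that
\begin{equation}\label{cond}
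u\le\min(u',v'),\qquad u+v\le u'+v'.
\end{equation}
Let $f(x)=\sum_{k\ge0}f_kx^{2k}$ be entire, with $f_0=1$ and $f\ge0$ on $(0,\infty)$. Then
$$g(x)=\sum_{k=0}^\infty\frac{(u)_k(v)_k}{(u')_k(v')_k}\,f_kx^{2k}$$
is entire, and $g>0$ on $(0,\infty)$ unless $\{u,v\}=\{u',v'\}$, in which case $g=f$.
\end{lemma}

\begin{proof}
Put $\sigma=u'+v'-u-v\ge0$ and $w_n=(u'-u)_n(v'-u)_n/n!\ge0$. Apply \eqref{gauss} with $A=u'-u$, $B=v'-u$, $C=k+v+\sigma$ and multiply by $\Gamma(k+v)$ to get
$$\frac{\Gamma(k+u)\,\Gamma(k+v)}{\Gamma(k+u')\,\Gamma(k+v')}=\sum_{n=0}^\infty w_n\,\frac{\Gamma(k+v)}{\Gamma(k+v+\sigma+n)}.$$
By the beta integral, $\Gamma(k+v)/\Gamma(k+v+s)$ is the $k$th moment of the measure
$$d\rho_s(t)=\frac{t^{v-1}(1-t)^{s-1}}{\Gamma(s)}\,dt\qquad(0<t<1)$$
when $s>0$, and of the unit mass $\rho_0$ at $t=1$ when $s=0$. Hence a positive multiple $\rho$ of $\sum_n w_n\rho_{\sigma+n}$ has moments $(u)_k(v)_k/[(u')_k(v')_k]$. Taking $k=0$ shows that $\rho$ is a probability measure on $[0,1]$. Therefore $g$ is entire, and termwise integration gives
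$$g(x)=\int_{[0,1]}f\bigl(x\sqrt t\,\bigr)\,d\rho(t).$$

The integrand is nonnegative, and it is positive for $t$ near $0$. If $\sigma>0$ or $w_1>0$, then $\rho$ gives positive mass to every interval $(0,\epsilon)$, so $g(x)>0$. Otherwise $u\in\{u',v'\}$ and $u+v=u'+v'$, so the two pairs coincide.
\end{proof}

From now on the parameters of \eqref{I} will be encoded by the positive numbers
\begin{equation}\label{abc}
a=\frac{\alpha+\beta+1}2,\qquad b=\frac{\lambda+1}2,\qquad c=\beta+1.
\end{equation}
Thus $\alpha=2a-c$ and
\begin{equation}\label{series}
t^\alpha J_\beta(t)=\frac{t^{2a-1}}{2^\beta\,\Gamma(c)}\sum_{k=0}^\infty\frac{(-t^2/4)^k}{(c)_k\,k!}.
\end{equation}

One use of the lemma, which is in substance the argument of \cite{KSW}, gives Theorems 2.1 and 2.2 of \cite{CCY}. They are not needed for Theorem A.

\begin{theorem}\label{free}
Suppose that $\alpha\le\max(\beta,0)$.
\begin{itemize}
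\item[\rm(i)] If $\mu=2$ and $\alpha\le\lambda+1/2$, then $I\ge0$ on $(0,\infty)$, and $I>0$ unless $\alpha=\beta=\lambda+1/2$.
\item[\rm(ii)] If $\mu>0$ and $\alpha\le1/2$, then $I\ge0$ on $(0,\infty)$, and $I>0$ unless $\lambda=0$ and $\alpha=\beta=1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\mu=2$, integration of \eqref{series} shows that $I(x)$ is a positive multiple of
$$x^{2a+2\lambda}\,{}_1F_2\left(a\,;\,c,\,a+\lambda+1\,;\,-\frac{x^2}4\right).$$
Apply Lemma \ref{pair} to $S_a$, taking for $u,v$ the numbers $a+\frac12$, $2a$ in increasing order and $(u',v')=(c,a+\lambda+1)$. The conditions \eqref{cond} become $\alpha\le\max(\beta,0)$ and $\alpha\le\lambda+1/2$. The pairs coincide only if $\alpha=\beta=\lambda+1/2$. This proves (i), and also (ii) for $\lambda=0$, where $\mu$ plays no role. If $\lambda>0$, then
$$I(x)=\lambda\mu\int_0^x s^{\mu-1}(x^\mu-s^\mu)^{\lambda-1}\left[\int_0^s t^\alpha J_\beta(t)\,dt\right]ds>0,$$
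since the inner integral is nonnegative and is positive for small $s$.
\end{proof}

\section{Positivity of the ${}_2F_3$ kernel}

For $a,b,c>0$ we consider
\begin{equation}\label{omega}
\Omega(x)={}_2F_3\left(\begin{array}{c}a,\ a+\frac12\\ c,\ a+b,\ a+b+\frac12\end{array}\biggl|\,-\frac{x^2}4\right).
\end{equation}
We shall pass from $S_r$ to $\Omega$ by three uses of Lemma \ref{pair}.

\begin{theorem}\label{F23}
Suppose that
\begin{equation}\label{range}
\max\left(a,\ 2a-c+\frac12\right)\le\min\left(a+\frac12,\ a+b-\frac12,\ b+\frac c2-\frac14\right).
\end{equation}
Then $\Omega(x)>0$ for all $x>0$, unless $(a,b,c)$ is $(\frac12,1,\frac12)$ or $(1,\frac12,\frac32)$. In these two cases $\Omega=S_1\ge0$.
\end{theorem}

\begin{proof}
Choose any $r$ between the two sides of \eqref{range}, endpoints allowed, and put
$$p=2a+\tfrac12-r,\qquad q=2a+2b-r.$$
The bounds $a\le r\le a+\frac12$ and $r\le a+b-\frac12$ give
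$$a\le p\le a+\tfrac12<a+b+\tfrac12\le q.$$
By cancellation,
\begin{align}\label{key}
&\frac{(a)_k(a+\frac12)_k}{(c)_k(a+b)_k(a+b+\frac12)_k}\nonumber\\
&\qquad=\frac{(r)_k}{(r+\frac12)_k(2r)_k}\cdot
\frac{(a)_k(a+\frac12)_k}{(r)_k(p)_k}\cdot
\frac{(p)_k(2r)_k}{(c)_k(q)_k}\cdot
\frac{(r+\frac12)_k(q)_k}{(a+b)_k(a+b+\frac12)_k}.
\end{align}
The left side is the coefficient of $(-x^2/4)^k/k!$ in $\Omega$, and the first factor on the right is the corresponding coefficient in $S_r$. We check \eqref{cond} for the other three factors.

\paragraph{Step 1.} Take $(u,v)=(a,a+\frac12)$ and $(u',v')=(r,p)$. We have $a\le r$ and $a\le p$, and the two sums are equal.

\paragraph{Step 2.} Take $(u,v)=(p,2r)$ and $(u',v')=(c,q)$. We have $p<q$, and $p\le c$ because $r\ge2a-c+\frac12$. Moreover,
$$c+q-p-2r=2\left(b+\frac c2-\frac14-r\right)\ge0.$$

\paragraph{Step 3.} Take $(u,v)=(r+\frac12,q)$ and $(u',v')=(a+b,a+b+\frac12)$. We have $r+\frac12\le a+b$, and the two sums are equal.

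\medskip

Since $S_r\ge0$, Lemma \ref{pair} applied three times shows that $\Omega>0$ unless the pairs coincide in all three steps. Suppose that they do. Step 3 gives $r+\frac12=a+b$ and $q=r+1$. As $p<q$, Step 2 gives $p=c$ and $2r=q$. Thus $r=1$, $a+b=\frac32$ and $\Omega=S_1$. Step 1 now reads $\{a,a+\frac12\}=\{1,c\}$, which leaves the two stated triples.
\end{proof}

\section{The theorem of Cho, Chung and Yun}\label{main}

We first take $\mu=1$. Integrating \eqref{series} termwise and using $(2a)_{2k}=4^k(a)_k(a+\frac12)_k$, we obtain, in the notation \eqref{abc},
\begin{equation}\label{RL}
\int_0^x(x-t)^\lambda t^\alpha J_\beta(t)\,dt=\frac{B(2a,2b)}{2^\beta\,\Gamma(c)}\,x^{2a+2b-1}\,\Omega(x),
\end{equation}
where $B$ is the beta function.

\begin{theorem}\label{muone}
Let $\lambda\ge0$, $\beta>-1$ and
\begin{equation}\label{region}
-\beta-1<\alpha\le\min\left[\beta+1,\ \beta+\lambda,\ \frac12\left(\beta+\lambda+\frac12\right),\ \lambda+\frac12\right].
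\end{equation}
Then the integral \eqref{RL} is positive for all $x>0$, unless $(\lambda,\beta,\alpha)$ is $(1,-\frac12,\frac12)$ or $(0,\frac12,\frac12)$. In these two cases it equals $\sqrt{2/\pi}\,(1-\cos x)$.
\end{theorem}

\begin{remark}
The face $2\alpha=\beta+\lambda+1/2$, $\beta\le\alpha\le\beta+1$, $\alpha\ge1/2$ of this region is an inequality of Gasper \cite[Theorem 6.1]{Ga}. The region also contains that of \cite[Theorem 4.2]{CCY}. Indeed, the bound $\beta+\lambda$ is redundant for $\lambda\ge1$. For $\lambda<1$, that theorem assumes $1-\beta-\lambda<\alpha\le\frac12(\beta+\lambda+\frac12)$, which forces $\beta+\lambda>1/2$ and makes the first two bounds redundant. For further results on \eqref{RL}, see \cite[Section 9]{CC}.
\end{remark}

\begin{proof}
Substitute \eqref{abc} in \eqref{range}, double both sides and subtract $1$. The condition becomes
$$\max(\alpha+\beta,\ 2\alpha)\le\min\left(\alpha+\beta+1,\ \alpha+\beta+\lambda,\ \beta+\lambda+\tfrac12\right).$$
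Two of these six inequalities are $0\le1$ and $0\le\lambda$, and the other four are the upper bounds in \eqref{region}. So Theorem \ref{F23} applies. Its exceptional triples correspond to the two stated ones, for which the integral is $\sqrt{2/\pi}$ times $\int_0^x(x-t)\cos t\,dt$ or $\int_0^x\sin t\,dt$.
\end{proof}

The passage to general $\mu$ and $\lambda$ is the convexity argument of Misiewicz and Richards \cite{MR}, for which Taylor's formula suffices.

\begin{proof}[Proof of Theorem A]
For $\lambda=1$, the region \eqref{region} is $\mathcal P$. Hence, for $(\beta,\alpha)\in\mathcal P$,
$$K(s)=\int_0^s(s-t)\,t^\alpha J_\beta(t)\,dt$$
is positive for all $s>0$, except that $K(s)=\sqrt{2/\pi}\,(1-\cos s)$ at $(\beta,\alpha)=(-1/2,1/2)$. This settles the case $\mu=\lambda=1$.

Now let $0<\mu\le1\le\lambda$ with $(\mu,\lambda)\ne(1,1)$. Fix $x>0$ and put $\phi(t)=(x^\mu-t^\mu)^\lambda$. Then $\phi\in C^1(0,x]$, $\phi(x)=0$, $\phi'(x)\le0$ and
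$$\phi''(t)=\lambda\mu\,t^{\mu-2}(x^\mu-t^\mu)^{\lambda-2}\bigl[(1-\mu)(x^\mu-t^\mu)+(\lambda-1)\mu t^\mu\bigr]>0\qquad(0<t<x).$$
By Taylor's formula,
$$\phi(t)=-\phi'(x)(x-t)+\int_t^x(s-t)\,\phi''(s)\,ds\qquad(0<t<x).$$
Multiply by $t^\alpha J_\beta(t)$ and integrate over $(0,x)$. Fubini's theorem applies because the last integral lies between $0$ and $\phi(t)\le x^{\mu\lambda}$, and $t^\alpha J_\beta(t)$ is integrable on $(0,x)$. We get
$$I(x)=-\phi'(x)K(x)+\int_0^x\phi''(s)K(s)\,ds>0,$$
since $K\ge0$ everywhere and $K>0$ near $0$.
\end{proof}

\section{Buhmann's functions}

For $\delta>0$, $\tau\ge0$, $\kappa>-1$ and $\gamma>-n/2-1$, Buhmann \cite{Bu} considered the compactly supported integrable function
$$W(\mathbf x)=\int_0^1\left(1-\frac{\|\mathbf x\|^2}t\right)_+^\kappa t^\gamma\left(1-t^\delta\right)^\tau dt\qquad(\mathbf x\in\mathbb R^n).$$
His computation of its Fourier transform (see also \cite[Section 5]{CCY}) gives, for $\xi\ne0$,
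$$\widehat W(\xi)=\frac{(2\pi)^{n/2}\,2^{\kappa+1}\,\Gamma(\kappa+1)}{\|\xi\|^{\,n+2+2\delta\tau+2\gamma}}\;I(\|\xi\|),$$
where the parameters of $I$ are
$$\mu=2\delta,\qquad\lambda=\tau,\qquad\alpha=2\gamma+1-\kappa+\frac n2,\qquad\beta=\kappa+\frac n2.$$
The exception in Theorem A does not arise here, so the conclusion of \cite[Theorem 5.1]{CCY} on $\widehat W$ is unaffected by it.

\begin{corollary}
Let $0<\delta\le1/2$, $\tau\ge1$, $\kappa>-1$ and
$$-\frac{n+2}2<\gamma\le\min\left[\frac14\left(3\kappa-\frac{n+1}2\right),\ \frac12\left(\kappa-\frac{n-1}2\right)\right].$$
Then $\widehat W>0$ on $\mathbb R^n$.
\end{corollary}

\begin{proof}
The bounds on $\gamma$ say that $-\beta-1<\alpha\le\min[\frac12(\beta+\frac32),\frac32]$. Since $\beta>-1/2$, we have $\frac12(\beta+\frac32)<\beta+1$. Thus $(\beta,\alpha)$ lies in $\mathcal P$ and is not the exceptional point, and Theorem A gives $\widehat W(\xi)>0$ for $\xi\ne0$. Finally, $\widehat W(0)=\int W>0$.
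\end{proof}

\section{Appendix: The square of a Bessel function}

We verify \eqref{square}. Put $s=r+\frac12$. The expression in square brackets there is ${}_0F_1(s\,;z)$ with $z=-x^2/16$. By Vandermonde's identity, the coefficient of $z^k$ in its square is
\begin{align*}
\sum_{j=0}^k\frac1{j!\,(k-j)!\,(s)_j(s)_{k-j}}
&=\frac1{(s)_k^2}\sum_{j=0}^k\binom{s+k-1}j\binom{s+k-1}{k-j}\\
&=\frac1{(s)_k^2}\binom{2r+2k-1}k
=\frac{(2r)_{2k}}{k!\,(2r)_k(s)_k^2}
=\frac{4^k(r)_k}{k!\,(s)_k(2r)_k}.
\end{align*}
Since $4z=-x^2/4$, this is \eqref{square}.

\end{document}
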